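\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{Main}{Theorem}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\EP}{EP}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Fq}{{\mathbb F_q}}
\newcommand{\BF}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ulM}{{\underline{M\!}\,}{}}
\newcommand{\chr}{\varepsilon}
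\newcommand{\CO}{\mathcal O}
\newcommand{\FP}{\mathfrak P}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\Fo}{\mathfrak o}
\newcommand{\Fj}{\mathfrak j}
\newcommand{\Fb}{\mathfrak b}
\newcommand{\Fn}{\mathfrak n}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

\title{The Least Degree of an Isogeny between\\ Pure Anderson Motives over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bornhofen and Hartl proved that two semisimple pure Anderson motives over a finite field are isogenous if they have the same Zeta function. We make this criterion effective, with the best possible bound. For motives of rank $r$ and dimension $d$ over $\BF_{q^e}$, whose coefficient ring has genus $g$, we find an isogeny with a cokernel of dimension at most $rg+\sum_{j<r}\fl{jde/r}$. For $t$-motives this number is the exact worst case, for all $q,r,d,e$ and in every characteristic. In higher genus it is still attained under mild conditions. Purity can be dropped, and the bound is then read off from a Newton polygon. Semisimplicity cannot be dropped: in every other isogeny class of pure motives the least degrees are unbounded.
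\end{abstract}

\section*{Introduction}

By a theorem of Tate \cite{Tat}, an abelian variety over a finite field is determined up to isogeny by its Zeta function. Over function fields the place of abelian varieties is taken by Anderson's pure $t$-motives \cite{And}, and by their generalization to arbitrary coefficient rings, the \emph{pure Anderson motives}. For these Bornhofen and Hartl \cite{BH,BH2} established the analog of Tate's criterion under the assumption of semisimplicity. Their isogeny is obtained by approximating an isomorphism of Tate modules, so nothing is learned about its degree. In this article we determine how large the degree has to be.

We recall the objects involved. Let $C$ be a smooth projective geometrically irreducible curve of genus $g$ over $\Fq$, let $\infty\in C(\Fq)$, and let $A$ be the ring of functions which are regular away from $\infty$. Fix a field $L$ of finite degree $e$ over $\Fq$ and an $\Fq$-homomorphism $c^\ast:A\to L$ with kernel $\chr$. Let $J$ be the kernel of the induced map from $A_L:=A\otimes_\Fq L$ to $L$, and let $\sigma$ be the automorphism $a\otimes b\mapsto a\otimes b^q$ of $A_L$. An \emph{Anderson motive} $\ulM=(M,\tau)$ of rank $r\ge1$ and dimension $d\ge0$ is a locally free $A_L$-module $M$ of rank $r$ with an injective $\sigma$-linear map $\tau:M\to M$, such that $M/\tau M$ has dimension $d$ over $L$ and is killed by a power of $J$. It is \emph{pure} if $z^k\tau^l$ maps some lattice in its completion at $\infty$ onto itself, for a uniformizer $z$ at $\infty$ and some $k,l>0$. An \emph{isogeny} $f:\ulM\to\ulM'$ is an injective $A_L$-linear map with torsion cokernel which commutes with $\tau$. We measure it by
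\[
\delta(f)\;:=\;\dim_L\coker f\,.
\]
This is the codimension in $A$ of the ideal which is called the degree of $f$ in \cite[1.35, 1.36]{BH}. For an isogeny of Drinfeld modules it is the degree in $\tau$. We set
\begin{equation}\label{EqD}
D\;:=\;rg+\sum_{j=1}^{r-1}\Bigl\lfloor\frac{jde}{r}\Bigr\rfloor\;=\;rg+\frac{(r-1)de-r+\gcd(r,de)}{2}\,.
\end{equation}

\begin{Main}
\begin{enumerate}
\item Let $\ulM$ and $\ulM'$ be semisimple pure Anderson motives of rank $r$ and dimension $d$ over $L$. They have the same Zeta function if and only if there is an isogeny $f:\ulM\to\ulM'$ with $\delta(f)\le D$.
\item Let $A=\Fq[t]$, and let $q$, $L$, $c^\ast$ and $r,d\ge1$ be arbitrary. Then there are isogenous simple pure Anderson motives $\ulM,\ulM'$ of rank $r$ and dimension $d$ over $L$ such that every isogeny $f:\ulM\to\ulM'$ has $\delta(f)\ge D$.
\item If a pure Anderson motive $\ulM$ over $L$ is not semisimple, the least value of $\delta$ on isogenies $\ulM\to\ulM'$ is unbounded as $\ulM'$ runs through the isogeny class of $\ulM$.
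\end{enumerate}
\end{Main}

The three parts are proved in \ref{CorPure}, \ref{ThmSharpP1} and \ref{ThmNonSS}. The first is a special case of a result which does not need purity (\ref{ThmMain}). The second extends to any curve $C$ if $q\ge5$ and $de/\gcd(r,de)$ is not a Weierstrass gap at $\infty$, provided that motives of dimension $d$ exist at all. For $q\le4$ we then come within $4$ of the bound (\ref{ThmSharp}). In the remaining cases of positive genus, and for motives which are not pure, we do not determine the exact worst case.

Degrees of isogenies have mostly been studied in generic characteristic, where David and Denis \cite{DD} bounded them for Drinfeld modules in terms of heights. Over finite fields the closest work we know also concerns Drinfeld modules, that is, $d=1$. Karemaker, Katen and Papikian \cite{KKP} describe the isogeny classes which are ordinary, or defined over $A/\chr$, by ideal classes of the ring generated by Frobenius. For these classes our question becomes one on small ideals. Micheli and Papikian \cite{MP} compute the dimension of the space of morphisms of bounded degree between two supersingular Drinfeld modules, once the bound is large enough. Wesolowski \cite{Wes} finds an isogeny of prescribed degree, if there is one, in polynomial time.

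Our model is Minkowski's bound for ideal classes, and there are two obstacles to following it. Firstly, $\Hom(\ulM,\ulM')$ need not be locally principal over any order, so its volume is not evident. We bound the volume from below in Section~\ref{SectHom}. The delicate place is $\chr$, where we use an identity between determinants (\ref{LemIdentity}). Secondly, for $d>1$ a non-zero morphism need not be an isogeny, and there may be many places above $\infty$. In Section~\ref{SectCrit} we show that this costs nothing, even for $q=2$. We choose a largest box which contains no non-zero morphism, and find an isogeny on its boundary by a combinatorial argument of Meshulam \cite{Mes}. The examples are constructed in Section~\ref{SectSharp}.

\tableofcontents

\subsection*{Notation}

Besides the notation above we use the following.

\medskip\noindent
\begin{tabular}{@{}p{0.2\textwidth}@{}p{0.8\textwidth}@{}}
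$Q$, $\BF_\chr$ & the function field of $C$, and the field $A/\chr$,\\
$Q_v$, $A_v$ & the completion of $Q$ at a place $v$, and its valuation ring,\\
$z\in Q$ & a uniformizer at $\infty$,\\
$\deg$ & the negative of the valuation on $Q_\infty^{\rm alg}$, normalized by $\deg z=-1$,\\
$V_L$, $V_\infty$ & the base changes $V\otimes_\Fq L$ and $V\otimes_QQ_\infty$.
\end{tabular}

\medskip\noindent
Note that $Q_L$ and $Q_{\infty,L}$ are fields. All motives are defined over $L$ and have the characteristic $c^\ast$.

\section{Anderson Motives as Lattices}

\subsection{Indices and Euler characteristics}

Let $U,U'$ be $A$-lattices in a finite dimensional $Q$-vector space $V$, or $A_\infty$-lattices in $V_\infty$. Their \emph{index} is
\[
[U':U]\;:=\;\dim_\Fq U'/(U\cap U')-\dim_\Fq U/(U\cap U')\,.
\]
For an automorphism $\gamma$ we have $[\gamma U:U]=-\deg\det\gamma$ in the first case and $[\gamma U:U]=\deg\det\gamma$ in the second. An $A$-lattice $U\subset V$ and an $A_\infty$-lattice $B\subset V_\infty$ define a locally free sheaf on $C$ with space of global sections $U\cap B$. We denote its Euler characteristic by $\EP(U,B)$. Then
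\begin{equation}\label{EqEP}
\dim_\Fq(U\cap B)\ge\EP(U,B)\,,\qquad \EP(U',B')-\EP(U,B)=[U':U]+[B':B]\,.
\end{equation}
For lattices over $A_L$ and $A_{\infty,L}$ we make the same definitions with $\dim_L$. So base change to $L$ preserves indices and Euler characteristics. Over a discrete valuation ring $O$ we define $[U':U]_O$ by using lengths. The index of two $A_L$-lattices is the sum of their local indices, weighted with the residue degrees.

\subsection{The Frobenius endomorphism}

Let $\ulM$ be an Anderson motive. Then $\tau$ extends to a bijection of the $r$-dimensional $Q_L$-vector space $N:=M\otimes_AQ$, and the \emph{Frobenius} $\pi:=\tau^e$ is $Q_L$-linear. It commutes with $\tau$ and preserves $M$. So its minimal polynomial and its characteristic polynomial $\chi=\chi_\ulM$ lie in $A[x]$. We set $M_i:=\tau^iM$, which gives a chain
\[
M=M_0\supset M_1\supset\ldots\supset M_e=\pi M\,.
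\]
The module $M_i/M_{i+1}$ has $d$ composition factors, all isomorphic to $A_L/\sigma^i(J)$. Therefore
\begin{equation}\label{EqConst}
\chi(0)A=\chr^{d[L:\BF_\chr]}\qquad\text{and}\qquad\deg\chi(0)=de\,.
\end{equation}

We call $\ulM$ \emph{semisimple} if the minimal polynomial of $\pi$ is square free in $Q[x]$, or equivalently in $Q_L[x]$. A pure $\ulM$ has this property if and only if it is isogenous to a direct sum of simple motives \cite[3.8, 3.11]{BH}. Note that the minimal polynomial may be inseparable. Let $E$ be the $Q$-algebra of $Q_L$-linear endomorphisms of $N$ which commute with $\tau$. The following facts are standard, and we prove them because we do not assume purity.

\begin{Lemma}\label{LemFrob}
Let $\ulM$ and $\ulM'$ be semisimple with $\chi_\ulM=\chi_{\ulM'}=\chi$.
\begin{enumerate}
\item There is an isomorphism $(N,\tau)\cong(N',\tau')$. We use it to view $M'$ as a lattice in $N$.
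\item We have $E_L=\End_{Q_L[\pi]}(N)$, and $H:=\Hom(\ulM,\ulM')=\{f\in E:fM\subset M'\}$ is an $A$-lattice in $E$ with
\[
H_L\;=\;\{\,f\in E_L:\ fM_i\subset M'_i\ \text{ for }0\le i<e\,\}\,.
\]
\item If $\chi=\mu^n$ with $\mu$ irreducible over $Q$, and $F:=Q[\pi]$, then $N$ is free of rank $n$ over $F_L$. Hence $E_L\cong\Mat_n(F_L)$, and $E$ is central simple over $F$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On $W:=\Hom_{Q_L[\pi]}(N,N')$ the $\sigma$-linear map $\Phi:f\mapsto\tau'f\tau^{-1}$ satisfies $\Phi^e=1$. So $W=W^\Phi\otimes_QQ_L$ by Galois descent. The $Q_L[\pi]$-modules $N$ and $N'$ are semisimple with the same characteristic polynomial, hence isomorphic. Thus the determinant is a non-zero polynomial on $W$. As $Q$ is infinite, it does not vanish identically on $W^\Phi$. This proves 1 and the description of $E_L$. The lattice displayed in 2 is stable under $\Phi$, and its invariants are $H$. So it equals $H_L$, again by descent. In 3, $F_L$ is a product of fields, one for each irreducible factor of $\mu$ over $Q_L$, and each of these factors has multiplicity $n$ in $\chi$.
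\end{proof}

We call $\ulM$ \emph{isotypic} in the situation of 3. In general $(N,\tau)$ is the direct sum of its primary components for $\pi$, and $E$ is the product of the corresponding simple algebras.

\subsection{The bound attached to a Newton polygon}

\begin{Definition}\label{DefD}
Let $\chi\in A[x]$ be monic of degree $r$ with $\chi(0)\ne0$. Let $\lambda_1\ge\ldots\ge\lambda_r$ be the degrees of its roots in $Q_\infty^{\rm alg}$, and put $s_j:=\lambda_1+\ldots+\lambda_j$. We define
\[
D(\chi)\;:=\;rg+\sum_{j=1}^{r-1}\fl{s_j}\,.
\]
\end{Definition}

\begin{Lemma}\label{LemD}
Let $\chi_1,\chi_2,\mu$ be polynomials as in the definition, with $\mu$ of degree $m$. Then
\begin{enumerate}
\item $D(\chi_1\chi_2)\ge D(\chi_1)+D(\chi_2)+\deg\Res(\chi_1,\chi_2)$, where $\Res$ is the resultant,
\item $D(\mu^n)\ge nD(\mu)+\binom n2m\deg\mu(0)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $l_i$ be the denominator of $\lambda_i$. The vertices of a Newton polygon are integral. So along a segment whose slope has denominator $l$, the fractional parts of the $s_j$ take the values $0,\frac1l,\ldots,\frac{l-1}l$ equally often. This gives
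\[
D(\chi)\;=\;\sum_{i<j}\max(\lambda_i,\lambda_j)+\sum_i\Bigl(g-\frac{l_i-1}{2l_i}\Bigr)\,.
\]
Hence $D(\chi_1\chi_2)-D(\chi_1)-D(\chi_2)=\sum\max(\deg\alpha,\deg\beta)$, where $\alpha$ and $\beta$ run through the roots of $\chi_1$ and $\chi_2$ with multiplicities. The maximum is at least $\deg(\alpha-\beta)$, which gives 1. It is also at least $\deg\alpha$, which gives 2 by induction on $n$.
\end{proof}

Let $\mu$ be irreducible, and put $R:=A[x]/(\mu)$ and $F:=Q[x]/(\mu)$. Since $Q_\infty$ is separable over $Q$, the algebra $F_\infty$ is a product of local fields. We write $\Fo$ for the product of their valuation rings and $\Fp$ for the radical of $\Fo$.

\begin{Lemma}\label{LemR}
We have $\EP(R,\Fp)\ge-D(\mu)$.
\end{Lemma}

\begin{proof}
Write $\mu=x^m+a_1x^{m-1}+\ldots+a_m$. The polynomials $b_j:=x^j+a_1x^{j-1}+\ldots+a_j$ for $0\le j<m$ form an $A$-basis of $R$. If $\alpha$ is a root of $\mu$, then $b_j(\alpha)$ is, up to sign, the $j$-th elementary symmetric function of the remaining roots. So $\deg b_j(\alpha)\le s_j$, where $s_0=0$. Therefore $\Fp$ contains $B:=\bigoplus_jz^{\fl{s_j}+1}A_\infty b_j$, and $\EP(R,B)=\sum_j(-g-\fl{s_j})=-D(\mu)$ by the Riemann--Roch theorem.
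\end{proof}

\section{The Volume of the Module of Morphisms}\label{SectHom}

\subsection{Two local estimates}

We begin with an identity from linear algebra. Define integers $c_{a,b}$, for $a,b\in\Z_{\ge0}^r$, by
\[
\prod_{1\le j<k\le r}(y_k-x_j)\;=\;\sum_{a,b}c_{a,b}\,x^ay^b\,.
\]
This product is familiar as the Cauchy kernel in the theory of Schubert polynomials of Lascoux and Sch\"utzenberger. We only need its elementary vanishing property.

\begin{Lemma}\label{LemIdentity}
Let $\pi$ be an endomorphism of an $r$-dimensional vector space $V$. Let $v_1,\ldots,v_r\in V$, and let $\varphi_1,\ldots,\varphi_r$ be linear forms on $V$. Then
\[
\det\bigl(\varphi_k(\pi^{j-1}v_k)\bigr)_{j,k}\;=\;\sum_{a,b}c_{a,b}\det\bigl((\varphi_k\circ\pi^{b_k})(\pi^{a_j}v_j)\bigr)_{j,k}\,.
\]
\end{Lemma}

\begin{proof}
Both sides are polynomial in $\pi$. So we may extend scalars and assume that $\pi$ is diagonal with entries $\alpha_1,\ldots,\alpha_r$. Put $\Delta:=\prod_{j<k}(\alpha_k-\alpha_j)$. For a permutation $\rho$ put $v_\rho:=\prod_jv_{j,\rho(j)}$ and $\varphi_\rho:=\prod_k\varphi_{k,\rho(k)}$, where the second index denotes the coordinate. By multilinearity the left side is $\Delta\sum_\rho\sgn(\rho)v_\rho\varphi_\rho$. Each matrix on the right is a product of two square matrices, so the right side is
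\[
\sum_{\rho,\rho'}\sgn(\rho)\sgn(\rho')\,v_\rho\,\varphi_{\rho'}\prod_{j<k}(\alpha_{\rho'(k)}-\alpha_{\rho(j)})\,.
\]
The last product vanishes unless $\rho(j)\ne\rho'(k)$ for all $j<k$. This condition forces $\rho(1)=\rho'(1)$, then $\rho(2)=\rho'(2)$, and so on. For $\rho=\rho'$ the product is $\sgn(\rho)\Delta$.
\end{proof}

In the next two propositions $O$ is a discrete valuation ring with fraction field $K$.

\begin{Proposition}\label{PropChain}
Let $\pi$ be an automorphism of an $r$-dimensional $K$-vector space $V$ with $\dim_KK[\pi]=r$. Let $U_0\supset\ldots\supset U_e=\pi U_0$ and $U'_0\supset\ldots\supset U'_e=\pi U'_0$ be chains of lattices in $V$, such that $\kappa:=[U'_i:U_i]_O$ does not depend on $i$. Then the lattice
\[
\Lambda:=\{\,f\in K[\pi]:\ fU_i\subset U'_i\text{ for all }i\,\}
\]
satisfies $[\Lambda:O[\pi]]_O\ge\kappa$.
\end{Proposition}

\begin{proof}
The dual lattice of $\Lambda$ is generated by the forms $f\mapsto\varphi(fv)$, where $v\in U_i$ and $\varphi(U'_i)\subset O$ for some $0\le i<e$. As $O$ is local, $r$ of these forms are a basis. Let them be given by $v_k,\varphi_k,i_k$, numbered so that $i_1\le\ldots\le i_r$. Then $[\Lambda:O[\pi]]_O$ is the valuation of the left side in Lemma~\ref{LemIdentity}. We show that each determinant on the right with $c_{a,b}\ne0$ has valuation at least $\kappa$.

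The variable $x_r$ does not occur in the product defining $c_{a,b}$. So there is a smallest index $j_0$ with $a_{j_0}=0$. For $k>j_0$ the factor $y_k-x_{j_0}$ must then contribute $y_k$, whence $b_k\ge1$. Put $i:=i_{j_0}$.

For $j\ge j_0$ we have $v_j\in U_i$. For $j<j_0$ we have $\pi^{a_j}v_j\in\pi U_0\subset U_i$. Thus all vectors $\pi^{a_j}v_j$ lie in $U_i$. Similarly $\pi^{b_k}U'_i\subset U'_i\subset U'_{i_k}$ for $k\le j_0$, and $\pi^{b_k}U'_i\subset\pi U'_0\subset U'_{i_k}$ for $k>j_0$. Thus all forms $\varphi_k\circ\pi^{b_k}$ are integral on $U'_i$. The determinant which pairs $r$ such vectors with $r$ such forms has valuation at least $[U'_i:U_i]_O=\kappa$.
\end{proof}

\begin{Remark}
For $e=1$ and $U'_0\subset U_0$ the estimate can also be derived from Gerstenhaber's theorem \cite{Ger} on algebras generated by two commuting matrices, applied to $U_0/U'_0$. The point of the proposition is that the conditions at the other members of the chain do not worsen it.
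\end{Remark}

\begin{Proposition}\label{PropFlag}
Let $\mu\in O[x]$ be monic of degree $m$ and let $S:=O[x]/(\mu)$. For any two $S$-stable lattices $U,U'$ in $V:=(S\otimes_OK)^n$ we have
\[
[\Hom_S(U,U'):\Mat_n(S)]_O\;\ge\;n\,[U':U]_O\,.
\]
\end{Proposition}

\begin{proof}
An extension of discrete valuation rings is flat and multiplies both sides by the ramification index. So we may assume that $\mu=\prod_{i=1}^m(x-\alpha_i)$ with $\alpha_i\in O$, not necessarily distinct. Put $p_j:=\prod_{i>j}(x-\alpha_i)$ and $V_j:=p_jV$. Then $V_j/V_{j-1}$ has dimension $n$, and $x$ acts on it as the scalar $\alpha_j$. Let $\Fb$ and $\Fn$ be the modules of those $f\in\Hom_O(U,U')$ which satisfy $fV_j\subset V_j$, respectively $fV_j\subset V_{j-1}$, for all $j$. Since $S$-linear maps preserve the $V_j$, the map $f\mapsto xf-fx$ yields an exact sequence
\[
0\longrightarrow\Hom_S(U,U')\longrightarrow\Fb\longrightarrow\Fn\,.
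\]

Let $\Fb^0$ and $\Fn^0$ be the modules obtained for $U=U'=S^n$. They are direct summands of $\End_O(S^n)$, and their ranks differ by $mn^2$. Over the residue field of $O$, the kernel of $\Fb^0\to\Fn^0$ consists of $S$-linear endomorphisms of the reduction of $S^n$. So it has dimension at most $mn^2$. By Nakayama's lemma $\Fb^0\to\Fn^0$ is surjective. Comparing the two sequences we obtain
\[
[\Hom_S(U,U'):\Mat_n(S)]_O\;\ge\;[\Fb:\Fb^0]_O-[\Fn:\Fn^0]_O\;=\;[\Fb/\Fn:\Fb^0/\Fn^0]_O\,.
\]
Finally $\Fb/\Fn=\bigoplus_j\Hom_O({\rm gr}_jU,{\rm gr}_jU')$ for the induced filtrations. So the right side equals $\sum_jn\,[{\rm gr}_jU':{\rm gr}_jU]_O=n\,[U':U]_O$.
\end{proof}

\subsection{Isotypic motives}

From now until Theorem~\ref{ThmMain} we are in the situation of Lemma~\ref{LemFrob}. By (\ref{EqConst}) the motives $\ulM$ and $\ulM'$ have the same dimension $d$. So $M_i/M_{i+1}$ and $M'_i/M'_{i+1}$ have the same composition factors.

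\begin{Proposition}\label{PropIsotypic}
Let $\chi=\mu^n$ with $\mu$ irreducible of degree $m$, and put $R:=A[\pi]$. Identify $E_L$ with $\Mat_n(F_L)$ by choosing an $F_L$-basis of $N$. Then
\[
[H_L:\Mat_n(R_L)]\;\ge\;n\,[M':M]-\tbinom n2\,mde\,.
\]
\end{Proposition}

\begin{proof}
If $n=1$, we apply Proposition~\ref{PropChain} to the chains $(M_i)$ and $(M'_i)$ at every maximal ideal of $A_L$, and use Lemma~\ref{LemFrob}/2.

Let $n\ge2$ and put $H^+:=\Hom_{R_L}(M,M')\supset H_L$. Proposition~\ref{PropFlag}, applied at every maximal ideal, gives $[H^+:\Mat_n(R_L)]\ge n[M':M]$. It remains to prove that $[H^+:H_L]\le\binom n2mde$.

Suppose $m\ge2$. For $f\in H^+$ and $0\le i<e$ we have $\pi fM_i\subset\pi M'\subset M'_i$. So $\pi H^+\subset H_L$, and
\[
[H^+:H_L]\;\le\;[H^+:\pi H^+]\;=\;nde\;\le\;\tbinom n2mde\,.
\]

Suppose $m=1$, so that $M$ has rank $n$. Refine the two chains to composition series $M=U_0\supset\ldots\supset U_{de}$ and $M'=U'_0\supset\ldots\supset U'_{de}$. For each $j$ there is a maximal ideal $\mathfrak m$ with $U_j/U_{j+1}\cong U'_j/U'_{j+1}\cong A_L/\mathfrak m=L$. A map $f$ with $fU_j\subset U'_j$ satisfies $fU_{j+1}\subset U'_{j+1}$ if and only if the induced map $U_{j+1}/\mathfrak mU_j\to U'_j/U'_{j+1}$ is zero. These are $n-1$ linear conditions over $L$. Hence $[H^+:H_L]\le(n-1)de\le\binom n2de$.
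\end{proof}

\subsection{Gluing the isotypic components}

Let $\chi=\chi_1\chi_2$ with coprime monic non-constant factors in $A[x]$. Accordingly $N=N^{(1)}\oplus N^{(2)}$ and $E=E_1\times E_2$. Put $M^{(1)}:=M\cap N^{(1)}$, and let $M^{(2)}$ be the projection of $M$ to $N^{(2)}$. By the snake lemma $M/\tau M$ is an extension of $M^{(2)}/\tau M^{(2)}$ by $M^{(1)}/\tau M^{(1)}$. So we obtain semisimple Anderson motives $\ulM^{(i)}$ with characteristic polynomials $\chi_i$. We do the same for $\ulM'$ and put $H_i:=\Hom(\ulM^{(i)},\ulM'^{(i)})$. Then $H\subset H_1\times H_2$. The next result is modeled on Milne's computation \cite{Mil} of extension groups of abelian varieties.

\begin{Proposition}\label{PropGlue}
We have $[H_1\times H_2:H]\le\deg\Res(\chi_1,\chi_2)$.
\end{Proposition}

\begin{proof}
Consider $W:=\Hom_{Q_L}(N^{(2)},N^{(1)})$ with the $Q$-linear map $\Phi:Y\mapsto\tau Y\tau^{-1}$, and the lattices
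\[
W_0:=\Hom_{A_L}(M^{(2)},M'^{(1)})\quad\subset\quad W_1:=\Hom_{A_L}(\tau M^{(2)},M'^{(1)})\,.
\]
We have $(\Phi-1)W_0\subset W_1$. If $r_1$ is the rank of $M^{(1)}$, then $\dim_\Fq W_1/W_0=r_1\deg\chi_2(0)$ by (\ref{EqConst}). The space $W\otimes_QQ_L$ is a direct sum of $e$ conjugates of $W$, which $\Phi$ permutes cyclically. Therefore
\[
{\det}_Q(1-\Phi)\;=\;{\det}_{Q_L}(1-\Phi^e)\;=\;\prod_{\alpha,\beta}(1-\alpha/\beta)\;=\;\pm\Res(\chi_1,\chi_2)\,\chi_2(0)^{-r_1}\,,
\]
where $\alpha$ and $\beta$ run through the roots of $\chi_1$ and $\chi_2$. Hence $\Phi-1$ is bijective, and the quotient $(\Phi-1)^{-1}W_1/W_0$ has dimension $\deg\Res(\chi_1,\chi_2)$ over $\Fq$.

As $M^{(2)}$ is projective, $M$ is the sum of $M^{(1)}$ and the graph over $M^{(2)}$ of some $Y\in W$. From $\tau M\subset M$ we see that $(\Phi-1)Y$ maps $\tau M^{(2)}$ into $M^{(1)}$. Choose $Y'$ for $M'$ in the same way. For $(f_1,f_2)\in H_1\times H_2$ we get
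\[
(\Phi-1)(f_1Y-Y'f_2)\;=\;f_1\circ(\Phi-1)Y-\bigl((\Phi-1)Y'\bigr)\circ f_2\;\in\;W_1\,.
\]
Moreover, $(f_1,f_2)$ maps $M$ into $M'$ if and only if $f_1Y-Y'f_2\in W_0$. So $(H_1\times H_2)/H$ embeds into the above quotient.
\end{proof}

\section{An Effective Isogeny Criterion}\label{SectCrit}

\subsection{Morphisms in a box}

Write $E_\infty=\prod_w\Mat_{n_w}(\Delta_w)$ with division algebras $\Delta_w$. Let $\CO_w$ be the valuation ring of $\Delta_w$ and let $\varpi_w$ be a uniformizer. We consider the maximal order $\CO:=\prod_w\Mat_{n_w}(\CO_w)$ and its radical $\FP:=\prod_w\Mat_{n_w}(\varpi_w\CO_w)$. Our boxes are the lattices $\gamma\FP\gamma'$ for $\gamma,\gamma'\in E_\infty^\times$. Define
\[
\nu:E_\infty^\times\longrightarrow\Z\,,\qquad\nu(\gamma):=\deg{\det}_{Q_{\infty,L}}(\gamma\,|\,N_\infty)\,.
\]
This is a continuous homomorphism, so it vanishes on the compact group $\CO^\times$. An element $f\in H$ is an isogeny if and only if it is invertible in $E_\infty$, and then
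\begin{equation}\label{EqDelta}
\delta(f)\;=\;[M':fM]\;=\;[M':M]+\nu(f)\,.
\end{equation}

\begin{Proposition}\label{PropBox}
For all $\gamma,\gamma'\in E_\infty^\times$ we have
\[
\dim_\Fq(H\cap\gamma\FP\gamma')\;\ge\;[M':M]+\nu(\gamma\gamma')-D(\chi)\,.
\]
\end{Proposition}

\begin{proof}
First let $\chi=\mu^n$ be as in Proposition~\ref{PropIsotypic}. We claim that $[\FP_L:\Mat_n(\Fp_L)]\ge0$. By the formula for the different of a maximal order \cite[14.9, 20.3]{Rei} we have $\FP=\{y:\tr(y\CO)\subset\Fp\}$, where $\tr:E_\infty\to F_\infty$ is the reduced trace. This description persists after base change to $L$. The ring $\Fo_L$ is a product of discrete valuation rings, so the order $\CO_L$ lies in a conjugate $\CO'$ of $\Mat_n(\Fo_L)$. Then $\tr(\Fp\CO'\CO_L)\subset\Fp_L$, whence $\Fp\CO'\subset\FP_L$. Conjugation has determinant $1$, and the claim follows.

Left and right multiplication by $\gamma$ on $\Mat_n(F_{\infty,L})$ both have the determinant $\det(\gamma|N_\infty)^n$ over $Q_{\infty,L}$. Thus $[\gamma\FP\gamma':\FP]=n\nu(\gamma\gamma')$. Now we compare the pairs $(H,\gamma\FP\gamma')$ and $(\Mat_n(R),\Mat_n(\Fp))$ after base change to $L$. From (\ref{EqEP}), Lemma~\ref{LemR} and Proposition~\ref{PropIsotypic} we get
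\begin{align*}
\dim_\Fq(H\cap\gamma\FP\gamma')&\;\ge\;-n^2D(\mu)+n[M':M]-\tbinom n2mde+n\nu(\gamma\gamma')\\
&\;\ge\;n\bigl([M':M]+\nu(\gamma\gamma')-D(\chi)\bigr)\,.
\end{align*}
The second step is Lemma~\ref{LemD}/2, since $de=n\deg\mu(0)$. As the left side is non-negative, we may drop the factor $n$.

In general we use induction on the number of distinct irreducible factors of $\chi$. Let $\chi=\chi_1\chi_2$ be as in Proposition~\ref{PropGlue}. The box is a product $B_1\times B_2$ of boxes, and
\[
\dim_\Fq(H\cap\gamma\FP\gamma')\;\ge\;\dim_\Fq(H_1\cap B_1)+\dim_\Fq(H_2\cap B_2)-\deg\Res(\chi_1,\chi_2)\,.
\]
Both $[M':M]$ and $\nu$ are the sums of the corresponding quantities for the two factors. So Lemma~\ref{LemD}/1 completes the induction.
\end{proof}

\subsection{From morphisms to isogenies}

The \emph{leading position} of a non-zero matrix is the position of the first non-zero entry in its first non-zero row. The following lemma, and the idea of combining it with K\"onig's theorem, are due to Meshulam \cite{Mes}. We need it for additive groups of matrices.

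\begin{Lemma}\label{LemMeshulam}
Let $\rho$ be a permutation of $\{1,\ldots,n\}$, and let $X_1,\ldots,X_n$ be $n\times n$ matrices over a field, such that $X_i$ has leading position $(i,\rho(i))$. Then $\sum_{i\in P}X_i$ is invertible for some subset $P$.
\end{Lemma}

\begin{proof}
By multilinearity and inclusion-exclusion we have
\[
\sum_P(-1)^{n-\#P}\det\Bigl(\sum_{i\in P}X_i\Bigr)\;=\;\sum_\theta\det X^\theta\,.
\]
Here $\theta$ runs through all permutations, and the $k$-th row of $X^\theta$ is the $k$-th row of $X_{\theta(k)}$. That row is zero if $\theta(k)>k$. So only $\theta={\rm id}$ contributes. The rows of $X^{\rm id}$ begin in distinct columns, hence $\det X^{\rm id}\ne0$.
\end{proof}

\begin{Theorem}\label{ThmMain}
Let $\ulM$ and $\ulM'$ be semisimple Anderson motives over $L$, pure or not, whose Frobenius endomorphisms have the same characteristic polynomial $\chi$. Then there is an isogeny $f:\ulM\to\ulM'$ with $\delta(f)\le D(\chi)$.
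\end{Theorem}

\begin{proof}
Since $H$ is discrete in $E_\infty$, there are pairs $(\gamma,\gamma')$ with $H\cap\gamma\FP\gamma'=0$. By Proposition~\ref{PropBox} each of them satisfies
\begin{equation}\label{EqEmpty}
[M':M]+\nu(\gamma\gamma')\;\le\;D(\chi)\,.
\end{equation}
Choose one for which $\nu(\gamma\gamma')$ is maximal, and put $\widetilde H:=\gamma^{-1}H\gamma'^{-1}$. Then $\widetilde H\cap\FP=0$, whereas
\begin{equation}\label{EqMax}
\widetilde H\cap\beta\FP\beta'\ne0\qquad\text{whenever}\qquad\nu(\beta\beta')>0\,.
\end{equation}
It suffices to show that $\widetilde H$ meets $\CO^\times$. Indeed, this gives an isogeny $f\in\gamma\CO^\times\gamma'$, and $\delta(f)\le D(\chi)$ by (\ref{EqDelta}) and (\ref{EqEmpty}).

The ring $\CO/\FP$ is a product of matrix algebras over finite fields. We embed it block diagonally into one matrix algebra over $\BF_q^{\rm alg}$. Let $W$ be the image of $\widetilde H\cap\CO$, and let $\Sigma$ be the set of leading positions of the non-zero elements of $W$. If $\Sigma$ contains the graph of a permutation, then $W$ contains an invertible matrix by Lemma~\ref{LemMeshulam}, and we are done.

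Assume the contrary. Then there is a block $w$ in which $\Sigma$ contains no graph of a permutation. By the theorem of Frobenius and K\"onig there are a set $P$ of rows and a set $P'$ of columns of this block with
\[
\#P+\#P'=n_w+1\qquad\text{and}\qquad\Sigma\cap(P\times P')=\emptyset\,.
\]
Let $\omega_i\in E_\infty^\times$ be the diagonal element which has $\varpi_w$ at the $i$-th position of the block $w$, and $1$ everywhere else. The $\omega_i$ are conjugate. Up to $\CO^\times$, a positive power of $\omega_i$ equals $z\iota+(1-\iota)$ for an idempotent $\iota\ne0$. So $\nu(\omega_i)$ is negative and independent of $i$. Put
\[
\beta:=\prod_{i\in P}\omega_i^{-1}\qquad\text{and}\qquad\beta':=\prod_{j\notin P'}\omega_j\,.
\]
Then $\nu(\beta\beta')=-\nu(\omega_1)>0$. An element of $\beta\FP\beta'$ has entries of valuation at least $0$ on $P\times P'$ and of positive valuation elsewhere. So every $y\in\widetilde H\cap\beta\FP\beta'$ lies in $\CO$, and its image in $W$ is supported on $P\times P'$. That set contains no leading position, so the image is zero. Thus $y\in\widetilde H\cap\FP=0$, contradicting (\ref{EqMax}).
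\end{proof}

For pure motives we use two facts from \cite{BH}, where $\chi_\ulM$ appears as the characteristic polynomial of $\pi$ on a Tate module. All roots of $\chi_\ulM$ have degree $de/r$ by \cite[3.24]{BH}. And the Zeta functions $Z_\ulM$ and $Z_{\ulM'}$ agree if and only if $\chi_\ulM=\chi_{\ulM'}$, which holds if the motives are isogenous, by \cite[3.25]{BH}. In particular $D(\chi_\ulM)$ is the number $D$ from (\ref{EqD}), and we obtain

\begin{Corollary}\label{CorPure}
For semisimple pure Anderson motives $\ulM$ and $\ulM'$ of rank $r$ and dimension $d$ over $L$ the following are equivalent:
\begin{enumerate}
\item $Z_\ulM=Z_{\ulM'}$.
\item There is an isogeny $f:\ulM\to\ulM'$ with $\delta(f)\le D$.\qed
\end{enumerate}
\end{Corollary}

\begin{Remark}
The motive of a Drinfeld module is simple and pure of dimension $1$. So any two isogenous Drinfeld $\Fq[t]$-modules of rank $r$ over $\BF_{q^e}$ are linked by an isogeny of degree at most $\frac12(re-r-e+\gcd(r,e))$ in $\tau$. For $r=2$ this is $\fl{e/2}$.
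\end{Remark}

\section{Optimality of the Bound}\label{SectSharp}

\subsection{Motives attached to ideals}

Fix $r,d\ge1$ and assume that $\chr^{d[L:\BF_\chr]}$ is principal. By (\ref{EqConst}) there are no motives of dimension $d$ otherwise. We write
\[
h:=\gcd(r,de)\,,\qquad r=hl\,,\qquad de=hk\,,\qquad\lambda:=k/l\,.
\]

\begin{Definition}
A polynomial $\chi=\sum_{j=0}^ra_jx^{r-j}\in A[x]$ with $a_0=1$ is called \emph{admissible} if
\begin{enumerate}
\item[(a)] $\deg a_j\le j\lambda$ for all $j$, and $\bar\chi:=\sum_{i=0}^h(z^{ik}a_{il}\bmod z)\,y^{h-i}$ is irreducible in $\Fq[y]$,
\item[(b)] $a_r$ generates $\chr^{d[L:\BF_\chr]}$,
\item[(c)] $a_{r-1}\notin\chr$.
\end{enumerate}
\end{Definition}

Let $\chi$ be admissible. We put $R:=A[x]/(\chi)$ and $F:=Q[x]/(\chi)$, and write $\pi$ for the class of $x$. By (a) and (b) every root $\alpha$ of $\chi$ has degree $\lambda$, and $z^k\alpha^l$ reduces to a root of $\bar\chi$. So $Q_\infty(\alpha)$ has ramification index at least $l$ and residue degree at least $h$. Hence $F_\infty$ is a field with exactly these invariants, and $\deg(\sum_{j<r}c_j\pi^j)=\max_j(\deg c_j+j\lambda)$ for $c_j\in Q_\infty$. Consequently
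\begin{equation}\label{EqP}
\Fp=\bigoplus_{j=0}^{r-1}z^{\fl{j\lambda}+1}A_\infty\pi^j\qquad\text{and}\qquad\EP(R,\Fp)=-D\,.
\end{equation}
Condition (c) plays the role of ordinarity. It allows us to realize $R$ as an endomorphism ring, as is done for abelian varieties in \cite{Wat} and for Drinfeld modules in \cite{KKP}.

\begin{Proposition}\label{PropIdeal}
Let $\chi$ be admissible, let $I\subset F$ be a non-zero fractional $R$-ideal, and let $B$ be an integral power of $\Fp$ with $I\cap B=0$. Then there are simple pure Anderson motives $\ulM,\ulM'$ of rank $r$ and dimension $d$ with characteristic polynomial $\chi$, such that every isogeny $f:\ulM\to\ulM'$ satisfies $\delta(f)\ge D+\EP(I,B)$.
\end{Proposition}

\begin{proof}
For a maximal ideal $v$ of $A$ put $R_v:=R\otimes_AA_v$. By (b), (c) and Hensel's lemma $R_\chr=A_\chr\times R'$, where $\pi$ is a unit in $R'$ and has valuation $d[L:\BF_\chr]$ in $A_\chr$. For $v\ne\chr$ it is a unit in $R_v$. So the ideal $\Fj:=(J,\pi)$ of $R_L$ is maximal and invertible, and
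\[
R_L/\Fj^d\cong A_L/J^d\,,\qquad\prod_{i=0}^{e-1}\sigma^i(\Fj^d)=\pi R_L\,.
\]
Write $\Nm(u):=\prod_{i=0}^{e-1}\sigma^i(u)$. The map $\Nm:R_{v,L}^\times\to R_v^\times$ is surjective, because $R_v$ is a product of complete local rings with finite residue fields, and norm and trace are surjective over finite fields. Thus $\Fj^dR_{v,L}$ has a generator $u_v$ with $\Nm(u_v)=\pi$.

In particular $\pi$ is a local norm for the cyclic extension $FL/F$ at all places, with the possible exception of the single place above $\infty$. The reciprocity law removes this exception. By Hasse's norm theorem $\pi$ is a norm from $FL$. The algebra $F_L$ is a product of copies of $FL$, so $\pi=\Nm(u)$ for some $u\in F_L^\times$. By Hilbert's Theorem 90 there are units $y_v$ of $F_L\otimes_QQ_v$ with $u\,\sigma(y_v)=u_vy_v$. For almost all $v$ we may and do take $u_v=u$ and $y_v=1$.

Define $\tau(y):=u\,\sigma(y)$ on $N:=F_L$. Then $\tau^e=\pi$. Let $M\subset N$ be the lattice with completions $y_vR_{v,L}$, and put $M':=IM$. We have $\tau M=\Fj^dM$ and $\tau M'=\Fj^dM'$, and both quotients are isomorphic to $A_L/J^d$. So $\ulM$ and $\ulM'$ are Anderson motives of rank $r$ and dimension $d$. They are pure, because $z^k\tau^{el}=z^k\pi^l\in\Fo^\times$ maps $\Fo_L$ onto itself. They are simple, because $\chi$ is irreducible. Moreover $E=F$, and inspecting the completions we find $\Hom(\ulM,\ulM')=I$ and $[M':M]=[I:R]$.

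Let $0\ne f\in I$. Then $f\notin B$, and so $B\subset f\Fp$, since $\Fo$ is a discrete valuation ring. Now (\ref{EqEP}), (\ref{EqP}) and (\ref{EqDelta}) give
\[
\EP(I,B)\;\le\;\EP(I,f\Fp)\;=\;-D+[I:R]+\nu(f)\;=\;\delta(f)-D\,.\qedhere
\]
\end{proof}

\begin{Theorem}\label{ThmSharp}
Assume that $\chr^{d[L:\BF_\chr]}$ is principal and that $A$ contains an element of degree $de/\gcd(r,de)$. Then there are isogenous simple pure Anderson motives $\ulM,\ulM'$ of rank $r$ and dimension $d$ over $L$, such that every isogeny $f:\ulM\to\ulM'$ has $\delta(f)\ge D$ if $q\ge5$, and $\delta(f)\ge D-4$ if $q\le4$.
\end{Theorem}

\begin{proof}
Let $a\in A$ have degree $k$, and choose a monic irreducible polynomial of degree $h$ in $\Fq[y]$ other than $y$. We realize it as $\bar\chi$ as follows. For $a_r$ we take a suitable generator of $\chr^{d[L:\BF_\chr]}$, for $a_{il}$ with $0<i<h$ a suitable constant multiple of $a^i$, and $a_j=0$ if $l\nmid j$. If $a_{r-1}\in\chr$, then $r\ge2$ and we add $1$ to $a_{r-1}$. This does not change $\bar\chi$, and the resulting $\chi$ is admissible.

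Let $g_F$ be the genus of $F$ and let $\BF_{q'}$ be its field of constants. Then $F$ has a divisor of degree $g_F-1-j$ without non-zero global sections, where
\[
j=0\ \text{ if }q'\ge5\,,\qquad j\le1\ \text{ if }q'=4\,,\qquad j\le4\ \text{ if }q'\le3\,.
\]
For $q'\ge4$ this is contained in \cite[\S3.2 and Theorem 11]{BL}, and for $q'\le3$ in \cite[Corollary 3.4]{BRR}. In the cases of small genus not treated there, a divisor of degree $-1$ will do. Such a divisor corresponds to a fractional ideal $I$ of the integral closure of $A$ in $F$ together with a power $B$ of $\Fp$. They satisfy $I\cap B=0$ and $\EP(I,B)=-j\,[\BF_{q'}:\Fq]$. So the theorem follows from Proposition~\ref{PropIdeal}.
\end{proof}

\begin{Remark}
The second assumption follows from the first if $\gcd(r,de)=1$, and it holds whenever $de/\gcd(r,de)\ge2g$. Some condition on $q$ is needed for equality. For $q\le4$ there are elliptic curves $C$ for which $A$ is a principal ideal domain. Isogenous motives of rank $1$ are then isomorphic, although $D=1$.
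\end{Remark}

\subsection{The case of $t$-motives}

For $C=\mathbb P^1$ we can write down suitable ideals for every $q$.

\begin{Theorem}\label{ThmSharpP1}
Let $A=\Fq[t]$, and let $L$, $c^\ast$ and $r,d\ge1$ be arbitrary. There are isogenous simple pure Anderson motives $\ulM,\ulM'$ of rank $r$ and dimension $d$ over $L$, for which the least value of $\delta$ on isogenies $\ulM\to\ulM'$ is exactly $D$.
\end{Theorem}

\begin{proof}
After replacing $t$ by $t+1$ if necessary, we have $t\notin\chr$. Let $z=1/t$, and let $b$ be the monic generator of $\chr^{d[L:\BF_\chr]}$. It has degree $de$. By \ref{CorPure} and \ref{PropIdeal} it suffices to find an admissible $\chi$ and a fractional $R$-ideal $I=\bigoplus_jA\xi_j$ for which $B:=\bigoplus_jzA_\infty\xi_j$ is a power of $\Fp$. Indeed, then $I\cap B=0$ and $\EP(I,B)=0$. For $r=1$ we take $\chi=x-b$ and $I=A$. So let $r\ge2$.

\medskip\noindent
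\emph{Case (a): $\lambda\notin\Z$.} For $0\le j<r$ let $S_j$ be the set of integers $m$ with
\[
de-\fl{j\lambda}-\ce\lambda\;\le\;m\;\le\;de-\fl{j\lambda}-1\,.
\]
Such an $m$ is smaller than $(r-j)\lambda$. We have $\fl{(r-1)\lambda}=de-\ce\lambda$, and $\fl{j\lambda}$ grows in steps of at most $\ce\lambda$. So the union of the $S_j$ is $\{0,\ldots,de-1\}$. Choose a monic irreducible polynomial $\sum_{i=0}^h\gamma_iy^i\ne y$ over $\Fq$, and consider
\[
\chi\;=\;\sum_{i=0}^h\gamma_i\,t^{(h-i)k}(x-1)^{il}\;+\;\sum_{j=0}^{r-1}\sum_{m\in S_j}\gamma_{j,m}\,t^m(x-1)^j\qquad\text{with }\gamma_{j,m}\in\Fq\,.
\]
Since $\lambda>0$, each of these polynomials satisfies condition (a), with $\bar\chi=\sum\gamma_iy^i$. We choose the $\gamma_{j,m}$ so that $\chi(0)=\gamma_0b$. As $\lambda\notin\Z$, the integer $m=de-\ce\lambda$ lies in $S_0\cap S_1$. So we are free to add $t^m+t^m(x-1)=t^mx$ to $\chi$, and we do so if the coefficient of $x$ lies in $\chr$. Now $\chi$ is admissible.

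Put $\xi_j:=t^{-\fl{j\lambda}}(\pi-1)^j$ for $0\le j<r$. Then $(\pi-1)\xi_j\in A\xi_{j+1}$ for $j<r-1$. The coefficient of $(x-1)^j$ in $\chi$ is divisible by $t^{\fl{(r-1)\lambda}-\fl{j\lambda}}$ for $j<r$, so $(\pi-1)\xi_{r-1}\in I$ as well. Thus $I$ is a fractional $R$-ideal. We have $B\subset\Fp$ because $\deg\xi_j<1$, and $[\Fp:B]=0$ by (\ref{EqP}). Hence $B=\Fp$.

\medskip\noindent
\emph{Case (b): $\lambda=k\in\Z$.} Let $a\in A$ be monic of degree $k$, and expand $b=a^r+\sum_{j=1}^rb_ja^{j-1}$ with $\deg b_j<k$. The matrix
\[
T\;:=\;\begin{pmatrix}a&&&b_1\\-1&\ddots&&\vdots\\&\ddots&a&b_{r-1}\\&&-1&a+b_r\end{pmatrix}
\]
has determinant $b$. Let $\mathcal G\subset\GL_r(\Fq)$ be the set of matrices with irreducible characteristic polynomial. For $G\in\mathcal G$ let $\chi$ be the characteristic polynomial of $TG$. It satisfies condition (b), and also (a), because $z^kTG\equiv G\bmod z$. Its coefficient of $x$ is $\pm\det(G)\tr(G^{-1}\adj T)$, where $\adj$ denotes the adjugate. We claim that we can arrange for it to lie outside $\chr$.

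Let $(q,r)\ne(2,2)$. Then there are two distinct monic irreducible polynomials of degree $r$, and the difference of their companion matrices has rank one. In terms of matrix units, this difference is either conjugate to $E_{1r}$, or to both $\gamma E_{11}$ and $\gamma E_{11}+E_{1r}$ for some $\gamma\ne0$. The set $\mathcal G$ is stable under conjugation and inversion. So $E_{1r}$ is an $\Fq$-linear combination of the matrices $G^{-1}$. Since $\tr(E_{1r}\adj T)=\pm1$, the claim follows.

For $q=r=2$ take $G=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. The coefficient in question is $a+b_1+1$, of degree $k$. It lies outside $\chr$ if $[\BF_\chr:\Fq]>k$. Otherwise we choose $a\in\chr$. Then $b_1\in\chr$, and the claim holds again.

So we obtain an admissible $\chi$. With $\pi$ acting as $TG$, the module $A^r$ is isomorphic to a fractional $R$-ideal $I$, and we take its standard basis for the $\xi_j$. The lattice $B$ is stable under $A_\infty[z^k\pi]=\Fo$, hence is a power of $\Fp$.
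\end{proof}

\subsection{Motives which are not semisimple}

Pure Anderson motives over a finite field need not be semisimple \cite[3.1]{BH}. We end by showing that no bound of the above kind holds for any of those which are not.

\begin{Theorem}\label{ThmNonSS}
A pure Anderson motive $\ulM$ over $L$ is semisimple if and only if there is a constant $c$ such that every $\ulM'$ isogenous to $\ulM$ admits an isogeny $f:\ulM\to\ulM'$ with $\delta(f)\le c$.
\end{Theorem}

\begin{proof}
One direction is Corollary~\ref{CorPure}. Conversely let $c$ be given. The cokernel of an isogeny $f$ is killed by an ideal of $A$ of codimension $\delta(f)$ by \cite[1.36, 1.37]{BH}. There are finitely many ideals of codimension at most $c$, so they have a common element $b\ne0$. Thus every $\ulM'$ isogenous to $\ulM$ is isomorphic to one of the finitely many $\tau$-stable lattices between $M$ and $b^{-1}M$.

Let $\mu_0\in A[x]$ be the product of the distinct monic irreducible factors of $\chi_\ulM$, and put $\eta:=\mu_0(\pi)$. Then $\eta^r=0$. For a non-constant $a\in A$ and $j\ge1$ consider the lattice
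\[
M(j)\;:=\;\sum_{i=0}^{r-1}(a^{-j}\eta)^iM\;\subset\;N\,.
\]
It is the image of a morphism $\ulM^{\oplus r}\to a^{-rj}\ulM$. So it defines a pure Anderson motive $\ulM(j)$ by \cite[1.25]{BH}, which is isogenous to $\ulM$. By construction $\eta\in a^j\End(\ulM(j))$. Infinitely many $\ulM(j)$ are isomorphic to a single motive $\ulM(j_0)$, and isomorphisms commute with the Frobenius. Hence $\eta$ is divisible by all powers of $a$ in the finitely generated torsion free $A$-module $\End(\ulM(j_0))$. It follows that $\eta=0$, that is, $\ulM$ is semisimple.
\end{proof}

\end{document}
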